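\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hn}{H^3_{\mathrm{nr}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\rk}{rk}

\title{On a parity obstruction to the descent of codimension two cycles over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve \'el\'ementaire d'un th\'eor\`eme de Pirutka~: certains fibr\'es en quadriques $X$ de dimension $5$ sur $\FF_p$ v\'erifient $\Hn(X,\Z/2)\neq0$ et portent une classe de codimension $2$, fixe par Galois, qui ne provient pas de $CH^2(X)$. Les deux assertions reposent sur la formule de Riemann--Roch pour une conique sans point rationnel.
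\begin{center}\textbf{Abstract}\end{center}
We give an elementary proof of a theorem of Pirutka: certain five-dimensional quadric bundles $X$ over $\FF_p$ satisfy $\Hn(X,\Z/2)\neq0$ and carry a Galois-fixed class of codimension $2$ which does not come from $CH^2(X)$. Both assertions rest on the Riemann--Roch formula for a conic with no rational point.
\end{abstract}
\bigskip

Consider a smooth projective variety $X$ over a finite field $k$, with absolute Galois group $G$, and write $\bar X=X\times_k\bar k$. Every $G$-invariant divisor class on $\bar X$ comes from $X$. In answer to a question of Geisser, Pirutka \cite{Pi} showed that this fails in codimension two. For infinitely many $p$ she found geometrically rational fivefolds $X$ over $\FF_p$, fibred in quadrics over the plane, for which
\begin{center}
$\Hn(X,\Z/2)\neq0$ \ and \ $CH^2(X)\to CH^2(\bar X)^G$ \textit{is not onto}.
\end{center}

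Her proof has two steps. First, a symbol of degree three is shown to be unramified by the method of Colliot-Th\'el\`ene and Ojanguren \cite{CTOj}, and to be nonzero by Arason's theorem on function fields of quadrics \cite{A}. Secondly, the cokernel is compared with unramified cohomology. This uses Kahn's work on motivic cohomology of weight two \cite{K}, hence the Merkurjev--Suslin theorem, and a computation of $H^1(\bar X,\mathcal K_2)$. The comparison was generalised by Colliot-Th\'el\`ene and Kahn \cite{CTK}. Kwok \cite{Kw} recently reproved and extended it, using refined unramified cohomology and decompositions of the diagonal. P\'al \cite{Pa} constructed explicit smooth models, and Li \cite{L} extended the first step to other ground fields.

Here we prove Pirutka's theorem (Theorem \ref{main}) without Arason's theorem, the Merkurjev--Suslin theorem or any comparison theorem. We name the class that fails to descend: it is a family of planes in the singular fibres, which are quadric cones. A certain intersection number takes the value $1$ on this family. The same number is even on every cycle defined over $k$, by Riemann--Roch on a conic (section \ref{par}). Both assertions follow from this congruence (section \ref{ex}).

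The varieties and the symbol are Pirutka's, and the proof that the symbol is unramified is a condensed form of hers and of that in \cite{CTOj}. Our passage from a symbol to an invariant cycle is an explicit instance of Galois descent on the Gersten complex, as practised by Bloch and in \cite{CTR}. Euler characteristics modulo $2$ are a known invariant of curves on varieties without points of odd degree \cite{ELW,BW,KT}, and $K_0$ has long been used to detect torsion cycles on quadrics \cite{Ka,Ha}. What we add is the congruence of Theorem \ref{parity} and its use in place of the theorems above.

\section{\large Notation and reminders}

\subsection{Notation}

Until section \ref{expl}, $k$ is a finite field of odd characteristic and $a\in k^*$ is not a square. We put $k'=k(\sqrt a)$ and call $\sigma$ its nontrivial automorphism over $k$. For a field $K\supset k$, the algebra $K'=K\otimes_kk'$ is a field or a product of two fields, with norm $N(e)=e\,\sigma(e)$. In both cases every element of norm $1$ has the form $\psi/\sigma\psi$ (Hilbert 90).

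Varieties are integral and quasi-projective, and \emph{cycle} means cycle of codimension two. For a $k$-variety $V$ we put $V'=V\times_kk'$. Since $\sigma$ permutes the prime cycles of $V'$, a cycle $c$ on $V'$ has the following properties:
\begin{itemize}
\item if $\sigma c=c$, then $c$ is defined over $k$;
\item if $\sigma c=-c$, then $c=(1-\sigma)\zeta$, where $\zeta$ is the positive part of $c$.
\end{itemize}
A \emph{family} $\phi=(\phi_D)$ on $V$ assigns to each prime divisor $D\subset V$ a unit $\phi_D$ of $k(D)'$, with $\phi_D=1$ for almost all $D$. The cycle $\dv\phi=\sum_D\dv(\phi_D)$ on $V'$ is rationally equivalent to zero.

\subsection{Reminders on Galois cohomology}

We use the following standard facts (see \cite{GS,R}). Write $H^i(K)=H^i(K,\Z/2)$, and write $(e_1,\dots,e_i)$ for the cup product of the classes of $e_1,\dots,e_i\in K^*$. One has $(e,1-e)=0$, and $(a,e)=0$ if and only if $e$ is a norm from $K'$. If $K$ is finite, then $H^2(K)=0$. If $K'$ is a field, the sequence $0\to\Z/2\to\Z/2[\mathrm{Gal}(K'/K)]\to\Z/2\to0$ gives an exact sequence
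\begin{equation}\label{cor}
H^2(K')\xrightarrow{\ \cores\ }H^2(K)\xrightarrow{\ (a)\,\cup\ }H^3(K).
\end{equation}

A discrete valuation $v$ of $K$ with residue field $\kappa$ defines residue maps $\partial_v:H^i(K)\to H^{i-1}(\kappa)$, which commute with corestriction. One has $\partial_v(e)=v(e)\bmod 2$, and $\partial_v((h)\cup\beta)=(\bar h)\cup\partial_v\beta$ for a unit $h$. The residue of $(f,g)$ is the class of the tame symbol
$$t_v(f,g)=(-1)^{v(f)v(g)}\,\overline{f^{v(g)}/g^{v(f)}}\in\kappa^*.$$
The group $\Hn(V,\Z/2)$ consists of the classes in $H^3(k(V))$ killed by every $\partial_v$. It depends only on $k(V)$.

The next statement says only that the Gersten complexes are complexes. No exactness will be needed.

\begin{prop}[{\cite[Lemma 3.3]{R}}]\label{cx}
Let $V$ be a smooth variety over a finite field of odd characteristic, with function field $K$. Let $D$ run through its prime divisors.
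\begin{itemize}
\item[(i)] For $f,g\in K^*$, one has $\sum_D\dv t_D(f,g)=0$.
\item[(ii)] For $\beta\in H^2(K)$, almost all $\partial_D\beta$ vanish. If functions $b_D$, almost all equal to $1$, represent these residues, then the cycle $\sum_D\dv b_D$ is divisible by $2$.
\end{itemize}
\end{prop}

\subsection{Reminders on Euler characteristics}

We write $K_0$ for the Grothendieck group of vector bundles. In a flat projective family over a connected base, the Euler characteristic of a class in $K_0$ is the same on all fibres.

Let $Z$ be a prime cycle on a smooth $k$-variety $V$. The class $e=[\OO_Z]\in K_0(V)$ has rank $0$, with $c_1(e)=0$ and $c_2(e)=-[Z]$ (\cite[Examples 15.3.1 and 15.3.6]{F}). For a closed subvariety $P\simeq\PP^2$ of $\bar V$, Riemann--Roch on $P$ therefore gives
\begin{equation}\label{chi}
\chi(P,e)=Z\cdot P,
\end{equation}
where $Z\cdot P$ is the degree of the pull-back of $[Z]$ to $CH^2(P)$.

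\section{\large A congruence for cycles of codimension two on a quadric bundle}\label{par}

Let $S\subset\PP^2_k$ be open, let $f$ be an invertible function on $S$, and let $g$ be a regular function on $S$. Assume that the zero scheme of $g$ is the disjoint union of two smooth geometrically connected curves $L_1,L_2$, and that
\begin{equation}\label{ani}
(a,f)\neq0\ \text{ in }H^2(k(L_i)),\qquad i=1,2.
\end{equation}
Define $W\subset S\times\PP^4$ by
\begin{equation}\label{eq}
x_0^2-ax_1^2-fx_2^2+afx_3^2=gx_4^2.
\end{equation}
With $u=x_0+\sqrt a\,x_1$ and $w=x_2+\sqrt a\,x_3$, and their conjugates $u^\sigma,w^\sigma$, this reads $uu^\sigma-fww^\sigma=gx_4^2$.

The morphism $W\to S$ is flat and projective. Its singular fibres are the quadric cones above $L_1$ and $L_2$. At their vertices $dg\neq0$, so $W$ is smooth over $k$. Let $D_i\subset W$ be the prime divisor above $L_i$, and let
$$\Pi_i=\{u=w^\sigma=0\}\subset D_i'.$$
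This is a $\PP^2$-bundle over $L_i'$. Fix a $\bar k$-point of $L_i$, and let $P_i$ be the fibre of $\sigma\Pi_i=\{u^\sigma=w=0\}$ above it. Put $\Pi=\Pi_1$ and define
$$\lambda:CH^2(\bar W)\to\Z,\qquad\lambda(\zeta)=\zeta\cdot P_1-\zeta\cdot P_2.$$

The aim of this section is the following result.

\begin{theo}\label{parity}
\begin{itemize}
\item[(i)] The integer $\lambda(\zeta)$ is even for every cycle $\zeta$ defined over $k$.
\item[(ii)] One has $\lambda(\Pi)=1$. The function $u/w$ on $D_1'$ has norm $f$ and divisor $(1-\sigma)\Pi$.
\end{itemize}
\end{theo}

The proof rests on a lemma about a single cone.

\begin{lem}\label{cone}
Let $K\supset k$ be a field, and let $f\in K^*$ satisfy $(a,f)\neq0$. Let $T\subset\PP^4_K$ be the cone over the quadric surface
$$\Sigma:\quad x_0^2-ax_1^2-fx_2^2+afx_3^2=0.$$
For every $e\in K_0(T)$ of rank $0$ and every plane $P\subset T_{\bar K}$, one has
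$$\chi(T,e)\equiv\chi(P,e)\pmod 2.$$
\end{lem}

\begin{proof}
The discriminant of $\Sigma$ is a square, so each ruling of $\Sigma$ is defined over $K$ and is parametrised by a smooth conic. The plane $P$ is the cone over a line in one of these rulings. Let $C$ be the corresponding conic. Since $(a,f)\neq0$, the surface $\Sigma$ has no $K$-point, hence contains no $K$-line. Thus $C(K)=\emptyset$, and every divisor on $C$ has even degree.

Let $I\subset C\times T$ be the family of planes parametrised by $C$, with projections $\pi:I\to C$ and $q:I\to T$. The map $q$ is an isomorphism away from the vertex, so $\OO_T\to Rq_*\OO_I$ is an isomorphism away from this one point. By the projection formula, $\chi(I,q^*e)-\chi(T,e)$ is a multiple of $\rk e$, hence is zero.

The class $e'=R\pi_*q^*e\in K_0(C)$ has rank $\chi(P,e)$, since $P$ is a geometric fibre of the flat map $\pi$. Riemann--Roch on $C$ now gives
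$$\chi(T,e)=\chi(I,q^*e)=\chi(C,e')=\deg e'+\rk e'\equiv\chi(P,e)\pmod2.\qedhere$$
\end{proof}

\paragraph{Proof of Theorem \ref{parity}.}
(i) Let $Z$ be a prime cycle on $W$, and put $e=[\OO_Z]$. The Euler characteristic of $e$ has a constant value $n$ on the fibres of $W\to S$. It is also constant on the fibres of $\sigma\Pi_i\to L_i'$, where it equals $Z\cdot P_i$ by \eqref{chi}. By \eqref{ani}, Lemma \ref{cone} applies to the fibre of $W$ at the generic point of $L_i$. Hence
$$Z\cdot P_1\equiv n\equiv Z\cdot P_2\pmod 2.$$

(ii) The cycle $\Pi$ does not meet $P_2$. The plane $P_1$ has homogeneous coordinates $u,w^\sigma,x_4$, and $\Pi$ cuts out on it the reduced point $u=w^\sigma=0$. So $\lambda(\Pi)=1$. On $D_1'$ we have $uu^\sigma=fww^\sigma$, whence $N(u/w)=f$. Finally, $u$ and $w$ cut out on $D_1'$ the divisors $\Pi+\{u=w=0\}$ and $\sigma\Pi+\{u=w=0\}$ respectively. \qed

\section{\large The example}\label{ex}

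Let $\Gamma_1,\Gamma_2$ be forms of even degree in $x,y,z$, subject to three conditions:
\begin{itemize}
\item[(A)] $xy$, $\Gamma_1$ and $\Gamma_2$ have no common geometric zero in $\PP^2$;
\item[(B)] $\Gamma_1(0,y,z)$ and $\Gamma_1(x,0,z)$ are squares of nonzero forms;
\item[(C)] each $\Gamma_i$ has a linear factor $l_i$ of multiplicity one, with $l_i(0,0,1)\neq0$.
\end{itemize}
The squares in (B) and the factors in (C) are taken over the ground field. Put
\begin{equation}\label{data}
f=x/y,\qquad g_i=\Gamma_i/y^{\deg\Gamma_i},\qquad g=g_1g_2,
\end{equation}
and let $Q$ be the smooth quadric defined by \eqref{eq} over the function field of $\PP^2$. It acquires a point when $\sqrt a$ is adjoined, so its models are geometrically rational fivefolds.

Take the ground field to be $k$. The forms $\Gamma_1,\Gamma_2$ are coprime by (A), since any plane curve meets $xy=0$. Let $S$ be the complement in $\PP^2_k$ of the curve $xy\,\Gamma_1\Gamma_2/(l_1l_2)=0$ and of the point $l_1=l_2=0$. On $S$, the function $f$ is invertible and the divisor of $g_i$ is $L_i=S\cap\{l_i=0\}$. By (C), $L_i$ is a dense open subset of a line and $k(L_i)=k(f)$. The residue of $(a,f)$ at $f=0$ is $(a)\neq0$, so \eqref{ani} holds. We may therefore use $W$, $\Pi$ and $\lambda$ from section \ref{par}.

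Put $E=k(W)$ and $\xi=(a,f,g_1)\in H^3(E)$. For a prime divisor $D$ on a smooth model of $E$, write $t_D=t_D(f,g_1)$. On $W$ itself,
\begin{equation}\label{tame}
t_{D_1}=f=N(u/w),\qquad t_D=1\ \text{ for }D\neq D_1.
\end{equation}

We proceed in three steps.
\begin{enumerate}
\item We check that $\xi$ is unramified, and deduce from Theorem \ref{parity} that it is nonzero.
\item We use the vanishing of its residues to extend $\Pi$ to an invariant class on a smooth projective model. By Theorem \ref{parity}, this class does not descend.
\item We start from data over $\Q$ and reduce modulo $p$.
\end{enumerate}

\subsection{The unramified class}

\begin{prop}\label{unr}
One has $\partial_v\xi=0$ for every discrete valuation $v$ of $E$.
\end{prop}

\begin{proof}
Put $\theta=fN(w/u)\in E^*$. Equation \eqref{eq} gives $g_1g_2=(1-\theta)N(u/x_4)$. Hence $(a,f,g_1g_2)=(a,\theta,1-\theta)=0$, that is,
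$$\xi=(a,f,g_1)=(a,f,g_2).$$
Let $M$ be the centre of $v$ on $\PP^2_k$. Multiplying $g_i$ by a square, we may take its denominator to be a power of a coordinate not vanishing at $M$. Then $g_i$ is a unit at $M$ whenever $\Gamma_i(M)\neq0$. If $\xi=(a,h,h')$ with $h$ a unit at $M$, then $\partial_v\xi$ is the image of
$$v(h')\cdot(a,h(M))\in H^2(k(M)).$$
There are three cases.
\begin{itemize}
\item $M$ is a closed point. By (A), one of $f,g_1,g_2$ can serve as $h$, and $H^2(k(M))=0$.
\item $M$ is the generic point of $x=0$ or of $y=0$. Take $h=g_1$. By (B), $h(M)$ is a square.
\item $M$ is the generic point of another curve, or of $\PP^2_k$. Then $f$ and at least one $g_i$ are units at $M$. Take $h=f$ and $h'=g_i$, so that $v(h')=0$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{nonzero}
The class $\xi$ is nonzero.
\end{prop}

\begin{proof}
Suppose $\xi=0$. By \eqref{cor}, $(f,g_1)=\cores\beta$ for some $\beta\in H^2(E')$. Let $b$ be a family on $W$ representing the residues of $\beta$ along the prime divisors of $W'$. By Proposition \ref{cx}(ii), $\dv b=2\eta$ for a cycle $\eta$ on $W'$.

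Let $\phi$ be the family with $\phi_{D_1}=u/w$ and all other entries $1$. Then $\dv\phi=(1-\sigma)\Pi$, and $N\phi_D=t_D$ by \eqref{tame}. As residues commute with corestriction, there is a family $r$ with $r_D\in k(D)^*$ such that
$$Nb=N\phi\cdot r^2.$$
Taking divisors and dividing by $2$, we get $\dv r=(1+\sigma)\eta$. The family $\phi r/b$ has norm $1$, so it equals $\psi/\sigma\psi$ for some family $\psi$. Therefore
$$(1-\sigma)\dv\psi=(1-\sigma)\Pi+(1+\sigma)\eta-2\eta=(1-\sigma)(\Pi-\eta).$$
Thus the cycle $\Pi-\eta-\dv\psi$ is defined over $k$. But $2\eta$ and $\dv\psi$ are rationally equivalent to zero, so the integer-valued map $\lambda$ kills $\eta$ and $\dv\psi$. Hence $\lambda(\Pi-\eta-\dv\psi)=1$, contradicting Theorem \ref{parity}(i).
\end{proof}

\subsection{The invariant cycle}

\begin{prop}\label{cycle}
Let $Y$ be a smooth projective $k$-variety with an open subset $U$ admitting a proper birational morphism $\rho:U\to W$. Then $CH^2(Y)\to CH^2(\bar Y)^G$ is not surjective.
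\end{prop}

\begin{proof}
For every prime divisor $D$ of $Y$, Proposition \ref{unr} gives $(a,t_D)=\partial_D\xi=0$. So we can write $t_D=N\phi_D$ with $\phi_D$ a unit of $k(D)'$. We choose $\phi_D=u/w$ on the strict transform of $D_1$, and $\phi_D=1$ whenever $t_D=1$. By Proposition \ref{cx}(i), $(1+\sigma)\dv\phi=0$. Hence
$$\dv\phi=(1-\sigma)\zeta$$
for a cycle $\zeta$ on $Y'$. In particular, the class of $\zeta$ in $CH^2(\bar Y)$ is $G$-invariant.

Write $\rho_*$ for restriction to $U$ followed by push-forward to $W$. A divisor $D$ contracted by $\rho$ contributes zero to $\rho_*\dv\phi$ (\cite[Proposition 1.4]{F}). The other divisors meeting $U$ are the strict transforms of the prime divisors of $W$. So \eqref{tame} and Theorem \ref{parity}(ii) give
$$(1-\sigma)\rho_*\zeta=\rho_*\dv\phi=(1-\sigma)\Pi.$$
The cycle $\rho_*\zeta-\Pi$ is thus defined over $k$, and $\lambda(\rho_*\zeta)$ is odd by Theorem \ref{parity}. If $\zeta$ were rationally equivalent on $\bar Y$ to a cycle $\zeta_0$ defined over $k$, then $\lambda(\rho_*\zeta)=\lambda(\rho_*\zeta_0)$ would be even.
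\end{proof}

The following well-known lemma lets us pass to other models.

\begin{lem}\label{blow}
Let $Y\to V$ be the blow-up of a smooth projective $k$-variety along a smooth centre $B$. If $CH^2(V)\to CH^2(\bar V)^G$ is surjective, so is $CH^2(Y)\to CH^2(\bar Y)^G$.
\end{lem}

\begin{proof}
We may assume that $B$ is connected, of codimension $m\geq2$. The blow-up formula (\cite[Theorem 3.3 and Proposition 6.7]{F}) gives
$$CH^2(Y)=CH^2(V)\oplus\mathrm{Pic}(B)\oplus CH^0(B),$$
where the last summand is omitted if $m=2$. It is compatible with extension of scalars and with the Galois action. Clearly $CH^0(B)\to CH^0(\bar B)^G$ is onto. The cokernel of $\mathrm{Pic}(B)\to\mathrm{Pic}(\bar B)^G$ embeds in the Brauer group of the finite field $H^0(B,\OO_B)$, which is zero.
\end{proof}

\subsection{Explicit equations and reduction modulo $p$}\label{expl}

We now work over $\Q$. The forms used in \cite{Pi} are
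\begin{equation}\label{pir}
\Gamma_i=\prod_h(l_i+h),\qquad l_i=b_ix+c_iy+d_iz,\qquad b_i,c_i,d_i\notin\{0,-1\},
\end{equation}
where $h$ runs through the eight linear forms with coefficients in $\{0,1\}$. It is assumed there that the sixteen lines $l_i+h=0$ and the coordinate lines are pairwise distinct, and that no point of $xy=0$ lies on both $\Gamma_1=0$ and $\Gamma_2=0$.

The last assumption is (A). On $x=0$, and likewise on $y=0$, the eight factors of $\Gamma_1$ are nonzero and agree in pairs, which gives (B). The factor with $h=0$ gives (C). The denominator of $g_2$ in \cite{Pi} is $z^8$ rather than $y^8$, which only rescales $x_4$. So the theorem below contains that of \cite{Pi}.

\begin{rem}
Conditions (A)--(C) also allow smaller examples, such as
$$\Gamma_1=z(z^3+x^2y),\qquad\Gamma_2=(x+y+z)(x+y).$$
On $xy=0$ one has $\Gamma_1=z^4$, and $\Gamma_2$ is nonzero at $[1:0:0]$ and $[0:1:0]$. For (C), take $l_1=z$ and $l_2=x+y+z$.
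\end{rem}

\begin{theo}\label{main}
Let $a\in\Q^*$ be a nonsquare. Let $\Gamma_1,\Gamma_2\in\Q[x,y,z]$ be forms of even degree satisfying {\rm(A)--(C)}, for instance those in \eqref{pir}. Let $Q$ be the quadric
$$x_0^2-ax_1^2-fx_2^2+afx_3^2-g_1g_2x_4^2=0$$
over $\Q(\PP^2)$, with $f,g_1,g_2$ as in \eqref{data}. Let $X$ be any smooth projective $\Q$-variety with the same function field as $Q$.

For all but finitely many of the primes $p$ modulo which $a$ is not a square, hence for infinitely many $p$, the variety $X$ reduces to a smooth projective geometrically rational fivefold $X_p$ over $\FF_p$, and
\begin{itemize}
\item[(i)] $\Hn(X_p,\Z/2)\neq0$;
\item[(ii)] the map $CH^2(X_p)\to CH^2(\bar X_p)^G$ is not surjective.
\end{itemize}
\end{theo}

\begin{proof}
Let $V$ be the closure of $Q$ in $\PP^2_\Q\times\PP^4_\Q$. By Hironaka \cite{Hi}, $V$ has a resolution, so there do exist such varieties $X$ fibred over $\PP^2_\Q$ with generic fibre $Q$. For any $X$ as in the statement, \cite{Hi} also gives a sequence of blow-ups with smooth centres $Y\to X$ such that the birational map $X\dashrightarrow V$ induces a morphism $Y\to V$.

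Spread these data out over an open subset of $\mathrm{Spec}\,\Z$. For almost all odd $p$:
\begin{itemize}
\item $a$ is a unit at $p$, and (A)--(C) hold modulo $p$;
\item $V_p$ is the closure of the reduction of $Q$, and $Y_p\to V_p$ is birational;
\item $X_p$ is a smooth projective variety, and $Y_p\to X_p$ is a sequence of blow-ups with smooth centres.
\end{itemize}
By quadratic reciprocity, $a$ is a nonsquare modulo infinitely many of these primes. Fix such a $p$ and take $k=\FF_p$. Then $W$ is the open subset of $V_p$ above $S$, and $X_p$ has function field $E$. In particular, $X_p$ is geometrically rational.

Assertion (i) follows from Propositions \ref{unr} and \ref{nonzero}. Proposition \ref{cycle} applies to $Y_p$, with $U$ the inverse image of $W$. So $CH^2(Y_p)\to CH^2(\bar Y_p)^G$ is not surjective, and Lemma \ref{blow} gives (ii).
\end{proof}

\end{document}
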